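\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{sit}[thm]{}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\Symp}{\operatorname{Symp}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ord}{\operatorname{ord}}

\title{The Schur multiplier of the symplectic Cremona group}
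\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\it Mathematics Subject Classification}: 14E07, 14J26, 20J06, 19C09.\\
\mbox{\hspace{11pt}}{\it Key words}: Cremona group, Schur multiplier, central
extension, Looijenga pair, elementary transformation}

\begin{document}

\begin{abstract}
We classify the central extensions of the group of birational transformations
of the complex plane that preserve the form $dx\wedge dy/xy$. This group is
perfect, and our main result identifies its Schur multiplier with
$\Z\oplus\C^*\oplus\Sym^2(\C^*)$. The three summands are detected by an action
on the circle, by a determinant of cohomology and by the symbol of the
dilogarithm.

For the finitely presented subgroup introduced by Usnich, which maps onto
Thompson's group, we compute the integral homology in all degrees.
\end{abstract}

\maketitle

{\footnotesize \tableofcontents}

\section{Introduction}

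The group $\Symp$ of birational transformations of $\C^2$ preserving the form
$$\omega=\frac{dx\wedge dy}{xy}$$
plays a role in the theory of cluster varieties and in mirror symmetry, see
e.g.\ \cite{Bl, HK, KW, Us}. Usnich \cite{Us} constructed a homomorphism from
$\Symp$ onto Thompson's group $\mathbf T$ of piecewise linear automorphisms of
$\Z^2$. Confirming two conjectures of Usnich, Blanc \cite{Bl} proved that
$\Symp$ is generated by the torus $(\C^*)^2$, the monomial group $\SL_2(\Z)$ and
the map
$$P(x,y)=\Big(y,\frac{1+y}{x}\Big)$$
of order $5$, and he gave a finite presentation of the subgroup
$H=\langle \SL_2(\Z),P\rangle$. Central extensions come up as soon as one
quantizes such transformations \cite{FG}. For $\mathbf T$ they are well
understood. By Ghys and Sergiescu \cite{GS}, $H_2(\mathbf T)\cong\Z^2$ is
detected by the Euler class and the discrete Godbillon--Vey class, and Funar and
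Sergiescu \cite{FS} identified the extension of $\mathbf T$ given by the quantum
dilogarithm. As far as we know, the central extensions of $\Symp$ itself have
not been determined.

In this paper we solve this problem. By Theorem \ref{main} the group $\Symp$ is
perfect, and
$$H_2(\Symp)\cong\Z\oplus\C^*\oplus\Sym^2(\C^*)\,.$$
Here all groups are discrete, homology has integral coefficients, and the
symmetric square is taken over $\Z$. For the group $H$ we go further. In Theorem
\ref{usnich} we let it act on a contractible complex of dimension $2$ and find
its whole homology, which is rationally that of a $2$-sphere. The homology of
$\Symp$ in degrees $\ge3$ is not computed here.

The upper bound for the multiplier comes from the action of $\Symp$ on a complex
whose vertices are the torus charts of the field $\C(x,y)$ and whose edges are
elementary transformations. The charts of a given log Calabi--Yau surface are
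connected by elementary transformations according to Hacking, Keating and Lutz
\cite{HK}. We need in addition that squares and pentagons generate all loops,
see Corollary \ref{simply}. The analogous property of exchange graphs is known
for several classes of cluster algebras but fails in general \cite{FST, KY}.
Blanc's arguments decrease the degree of a plane Cremona map. Ours rely instead
on the convexity of the pseudoeffective cone, an idea familiar from the study of
relations in the Sarkisov program \cite{Ka, LZ}; for its use in the homology of
Cremona groups cf.\ \cite{He}.

For the lower bound we exhibit three central extensions. One is pulled back from
$\mathbf T$. The other two adapt to our setting the calculus of symbols of the
dilogarithm \cite{Su} and the construction of central extensions by relative
determinants \cite{ADK}.

The Appendix contains the facts on Zariski decompositions and on cycles of
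rational curves that are used in Section 2.

\section{Torus charts}

\subsection{Generalities}
All our surfaces have function field $\C(x,y)$, and all birational maps between
them induce the identity of this field.

\begin{defi}\label{pair}
A {\em pair} is a smooth projective surface $Y$ on which the divisor of $\omega$
is $-D$, where $D=D_1+\ldots+D_r$ is a cycle of $r\ge3$ smooth rational curves
with normal crossings. Blowing up a node of $D$ (a {\em corner blowup}) or a
smooth point of $D$ (an {\em interior blowup}) gives again a pair. We call
$U=Y\setminus D$ a {\em model} and $Y$ a pair of $U$. The {\em charge} of $U$ is
its Euler characteristic
$$Q=\rho(Y)-r+2=12-\sum_i(3+D_i^2)\,.$$
\end{defi}

The charge is unchanged by a corner blowup and grows by $1$ under an interior
one. We have $Q\ge0$, with equality if and only if $(Y,D)$ is toric, and every
pair has an iterated corner blowup which is an iterated interior blowup of a
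toric pair, see \cite[Prop.\ 1.3]{GHK} and \cite[\S\S1, 2]{Fr}. A model of
charge $0$ will be called a {\em chart}. Thus every model contains a chart. The
chart with coordinates $x,y$ is denoted by $T_0$. For a primitive cocharacter
$v$ of a chart we let $D_v$ be the corresponding toric boundary divisor.

By adjunction, an irreducible curve of negative square not contained in $D$ is
either a $(-2)$-curve in $U$ or a $(-1)$-curve $E$ with $E\cdot D=1$. In the
second case we call $E$ an {\em exceptional curve}.

\begin{lem}\label{dom}
Let $Y$, $Y'$ be pairs of the models $U$, $U'$.
\begin{enumerate}[(a)]
\item There is a pair which is obtained from each of them by corner and interior
blowups.
\item If every prime divisor of $U'$ is a divisor of $U$, then an iterated
corner blowup of $Y$ dominates $Y'$, and so $U'\subseteq U$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a smooth projective surface $W$ dominating $Y$ and $Y'$ such that no
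$(-1)$-curve is contracted in both. If $W\to Y$ involved the blowup of a point
where $\omega$ is regular, then $\omega$ would vanish on a $(-1)$-curve of $W$
over this point. This curve would be contracted in $Y'$ too, since $\omega$ has
no zeros on $Y'$. By symmetry (a) follows. If $W\to Y$ involves an interior
blowup, then the last one creates a $(-1)$-curve of $W$. It survives in $Y'$, so
it is a divisor of $U'$ but not of $U$. This gives (b).
\end{proof}

Hence the models form a directed set under inclusion. We say that a pair $Y$ is
{\em adapted} to a chart $T$ if it is an iterated interior blowup of a toric
pair $Y_T$ of $T$. Since an interior blowup is an isomorphism near the nodes,
every pair dominating a pair of $T$ is adapted to $T$.

The residues of $\omega$ at the nodes of $D$ are $\pm1$, because this property
passes both ways through corner and interior blowups. Therefore every chart has
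coordinates $x',y'$ with $\omega=dx'\wedge dy'/x'y'$. In other words, $\Symp$
acts transitively on the charts. By our convention $gT_0$ has the coordinates
$(x,y)\circ g^{-1}$.

\begin{defi}
We let $\cE(Y)$ be the simplicial complex whose simplices are the finite sets of
pairwise disjoint exceptional curves on $Y$. If $Y'$ is a corner blowup of $Y$
then $\cE(Y)$ is a full subcomplex of $\cE(Y')$. The union of these complexes
over all pairs of $U$ is denoted by $\cE(U)$.
\end{defi}

Removing from $U$ the $k$ curves of a simplex yields a model of charge $Q-k$. In
particular $\dim\cE(U)\le Q-1$. As usual, we identify an ordered set with its
order complex.

\begin{lem}\label{poset}
The set of models $U'\subsetneq U$ is homotopy equivalent to $\cE(U)$.
\end{lem}

\begin{proof}
By Lemma \ref{dom} all sufficiently high pairs $Y$ of $U$ dominate a given pair
$Y'$ of $U'$. The last interior blowup of $Y\to Y'$ provides a vertex $E$ of
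$\cE(U)$ with $U'\subseteq U\setminus E$. Thus our set is covered by the subsets
$\{U'\subseteq U\setminus E\}$. If $U'$ lies in those attached to
$E_1,\ldots,E_k$, then these curves are contracted in $Y'$. They are disjoint,
as their intersection form is negative definite. Conversely, for disjoint $E_i$
the intersection of the $k$ subsets has the greatest element
$U\setminus\bigcup E_i$. Now the nerve theorem \cite[Thm.\ 10.6]{Bj} applies.
\end{proof}

\subsection{Elementary transformations}

\begin{sit}\label{unit}
Assume that $U$ carries a nonconstant invertible function, and choose a chart
$T\subseteq U$. Up to a scalar, this function is a character of $T$, and it has
order $0$ on every $D_v$ which contains the center of an interior blowup. So in
suitable coordinates of $T$ all centers lie on the sections $y=0$ and $y=\infty$
of the $\PP^1$-fibration given by $x$. Conversely, for such centers $x$ is
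invertible on $U$.

A fiber in which $m\ge1$ interior blowups are performed becomes a chain of $m+1$
curves with weights $-1,-2,\ldots,-2,-1$. The function $x$ is constant on every
complete curve and on every affine line in $U$. Hence $\cE(U)$ is a join of one
$0$-sphere for each fiber with $m=1$ and of one segment for each fiber with
$m\ge2$. It is either a $(Q-1)$-sphere or contractible. For the same reason, the
charts in $U$ are obtained by keeping exactly one component of each fiber.
\end{sit}

\begin{defi}\label{edge}
By \ref{unit}, a model of charge $1$ contains exactly two charts, and it is
determined by them. We call it an {\em edge}, and we say that the two charts
differ by an {\em elementary transformation}. The charts and edges contained in
a model $U$ form a graph $\cG(U)$.
\end{defi}

If the center of the blowup is the point $x=-1$, $y=0$, then the second chart
has coordinates $x$ and $y'=y/(1+x)$. The same edge is obtained from it by
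blowing up the point $x=-1$, $y'=\infty$. The cocharacter $(\ord x,\ord y)$ of a
boundary divisor changes by the rule
\begin{equation}\label{mut}
(i,j)\longmapsto (i,\,j-\min(i,0))\,.
\end{equation}

\subsection{Exceptional curves and the pseudoeffective cone}
Our aim in this subsection is the following connectivity statement.

\begin{thm}\label{conn}
For a model $U$ of charge $Q\ge2$ one of the following holds.
\begin{enumerate}[(a)]
\item $\cE(U)$ is $(Q-2)$-connected.
\item $\cE(U)$ is simply connected, $Q\ge6$, $U$ contains no $(-2)$-curve, and
$U$ has a pair with $r=3$ and $D$ big.
\end{enumerate}
\end{thm}

\begin{sit}\label{setup}
We fix a pair $Y$. Let $\Psi\subseteq N=\Pic(Y)\otimes\R$ be the pseudoeffective
cone, and let $C_D$ and $L$ be the convex cone and the subspace generated by the
$D_i$. For a big class $\eta$ we put
$$\pi(\eta)=\eta-t(\eta)D\,,\qquad t(\eta)=\max\{t:\eta-tD\in\Psi\}>0\,.$$
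The function $t$ is concave, hence continuous on the open cone of big classes.
Consequently the image $X\subseteq\partial\Psi$ of $\pi$ projects
homeomorphically onto an open convex subset of $N/\R D$. If $D$ is big, then
$X=\partial\Psi$ and this subset is all of $N/\R D$.

We use the open subsets $V_E$ and $Z_f$ of $\partial\Psi$ described in
\ref{zariski}. The first consists of the classes whose negative part contains
$E$, and the second of those whose positive part is a positive multiple of the
fiber class $f$ of a $\PP^1$-fibration. We call $f$ {\em free} if
$f\notin C_D$. Let $\cE_f\subseteq\cE(Y)$ be the full subcomplex spanned by the
curves with $E\cdot f=0$. Attaching to $\cE(Y)$ a cone with vertex $f$ over
$\cE_f$ for every free $f$, we get a complex $\cE^+$.
\end{sit}

\begin{lem}\label{cover}
The inclusion $\cE(Y)\subseteq\cE^+$ is a homotopy equivalence. The set
$$X^\circ=\{\xi\in X\setminus C_D:\ \xi\cdot R\ge0\mbox{ for all
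$(-2)$-curves }R\subseteq U\}$$
is covered by the $V_E$ with $E$ exceptional and the $Z_f$ with $f$ free, and
the nerve of this covering is a subcomplex of $\cE^+$.
\end{lem}

\begin{proof}
Let $f$ be free. Since $f\cdot D=2$ and $r\ge3$, some fiber contains a component
of $D$. This fiber is not contained in $D$, so it has a component
$E\not\subseteq D$ meeting $D$, which is an exceptional curve. If another vertex
$E'$ of $\cE_f$ met $E$, then by Zariski's Lemma $E+E'$ would be the whole
fiber. Thus $\cE_f$ is a cone with vertex $E$, and the first assertion follows.

If $\xi\in X^\circ$ is not covered, then by Lemma \ref{isotropic} we can write
$\xi=\xi'+\xi''$, where $\xi'\in C_D$ and $\xi''$ is the portion of the negative
part of $\xi$ supported on $(-2)$-curves in $U$. Now
$0\le\xi\cdot\xi''=(\xi'')^2$ forces $\xi''=0$, a contradiction.

Finally, two $(-1)$-curves in the same negative part are disjoint, different
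$Z_f$ are disjoint, and $V_E\cap Z_f\ne\emptyset$ implies $E\cdot f=0$.
\end{proof}

\begin{prop}\label{contr}
If $D$ is not big or $U$ contains a $(-2)$-curve, then $\cE(Y)$ is contractible.
\end{prop}

\begin{proof}
Let $X'\subseteq X$ be given by the inequalities $\xi\cdot R>0$ for all
$(-2)$-curves $R\subseteq U$. Since $D\cdot R=0$, it is homeomorphic to a
nonempty convex set. It does not meet $C_D$. This is clear if some $R$ exists.
If $D$ is not big then already $X\cap C_D=\emptyset$, because $\pi(\eta)\in C_D$
implies $\eta\in C_D$. Thus $X'\subseteq X^\circ$, and a partition of unity
subordinate to the covering of Lemma \ref{cover} gives a map
$\varphi:X'\to\cE^+$. In particular $\cE(Y)\neq\emptyset$.

It suffices to show that every finite subcomplex $S\subseteq\cE(Y)$ is
null-homotopic in $\cE^+$. We write its points as convex combinations
$z=\sum z_EE$. For a small $\varepsilon>0$ the open sets
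$O_E=\{z_E>\varepsilon\}$ cover $S$. Choose an ample class $\eta_0$ with
$\eta_0\cdot E<\varepsilon$ for all vertices $E$ of $S$, and put
$$\sigma(z)=\pi\Big(\eta_0+\sum z_EE\Big)\in X'\,.$$
For $z\in O_E$ we have $\sigma(z)\cdot E\le\eta_0\cdot E-z_E<0$, whence
$\sigma(z)\in V_E$. Let $\psi:S\to S$ be defined by a partition of unity
subordinate to the $O_E$. Then $z$ and $\psi(z)$ lie in a common simplex of $S$.
Moreover $\psi(z)$ and $\varphi\sigma(z)$ lie in a common simplex of $\cE^+$,
since all their vertices correspond to members of the covering that contain
$\sigma(z)$. So the inclusion of $S$ is homotopic to $\varphi\sigma$, which
factors through the contractible space $X'$.
\end{proof}

In the remaining case the answer depends on the dual graph of $D$. We let
$\Gamma(Y)$ be its subgraph formed by the vertices $D_i$ such that $D-D_i$ is
big and by the edges $[D_i,D_{i+1}]$ such that $D-D_i-D_{i+1}$ is big.

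\begin{prop}\label{join}
Assume that $D$ is big, that the $D_i$ are linearly independent in $N$, and that
$U$ contains no $(-2)$-curve. Then $\cE(Y)$ is homotopy equivalent to the join
$S^{Q-3}*\Gamma(Y)$.
\end{prop}

\begin{proof}
Here $X^\circ=\partial\Psi\setminus C_D$. The sets of Lemma \ref{cover} are
contained in $X^\circ$. Indeed, an effective divisor supported on $D$ contains
its negative part, and by Zariski's Lemma it can belong to $Z_f$ only if its
support contains a whole fiber. For a simplex $\{E_1,\ldots,E_k\}$ of $\cE(Y)$
the set $\bigcap V_{E_i}$ is star-shaped with center $\sum E_i$. If this simplex
lies in $\cE_f$ or $k=0$, then $Z_f\cap\bigcap V_{E_i}$ is star-shaped with
center $f+\sum E_i$. So $X^\circ\simeq\cE^+\simeq\cE(Y)$ by the nerve theorem.

Put $\bar L=L/\R D$. As $\dim N/L=Q-2$, the projection along $D$ identifies
$X^\circ$ with $(\R^{Q-2}\times\bar L)\setminus(0\times\Sigma)$, where the
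closed cone $\Sigma$ is the image of $C_D\cap\partial\Psi$. This space is the
union of the open sets $(\R^{Q-2}\setminus0)\times\bar L$ and
$\R^{Q-2}\times(\bar L\setminus\Sigma)$. Hence it is homotopy equivalent to
$S^{Q-3}*(\bar L\setminus\Sigma)$.

The boundary of the simplicial cone $C_D$ projects homeomorphically onto
$\bar L$, and the bigness of an effective divisor depends only on its support.
Thus $\bar L\setminus\Sigma$ is the union of the relatively open proper faces of
$C_D$ that consist of big classes. It is homotopy equivalent to the ordered set
of these faces, and so to the simplicial complex $\Delta$ of all nonempty sets
$I$ such that $D-\sum_{i\in I}D_i$ is big.

For a big chain $C\subsetneq D$ let $\Gamma_C$ be the path spanned by the
remaining components of $D$. The $\Gamma_C$ cover $\Gamma(Y)$, and the simplices
spanned by their vertices cover $\Delta$. By the Hodge index theorem any two big
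chains meet. Therefore every intersection of paths $\Gamma_C$ is a path or
empty. The two coverings have the same nerve, and so $\Delta\simeq\Gamma(Y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conn}]
If the $D_i$ are linearly dependent, then $U$ has a nonconstant invertible
function and (a) holds by \ref{unit}. If $D$ is not big or $U$ contains a
$(-2)$-curve, then (a) holds by Proposition \ref{contr}. Otherwise Proposition
\ref{join} applies to all pairs of $U$. If some $\Gamma(Y)$ is nonempty, then by
Lemma \ref{circular}(a) the pairs with nonempty connected $\Gamma(Y)$ are
cofinal, which gives (a). If not, then $\cE(Y)\simeq S^{Q-3}$ for all $Y$, and
(b) follows from Lemma \ref{circular}(b).
\end{proof}

\subsection{Squares and pentagons}
Let $U$ have charge $2$. It arises from a chart by two interior blowups on
divisors $D_v$ and $D_{v'}$. The number $d=|\det(v,v')|$ depends only on $U$,
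since $\Pic U$ has order $d$ if $d\ne0$ and is infinite otherwise.

\begin{lem}\label{two}
The graph $\cG(U)$ is a square if $d=0$ and the two centers lie in different
fibers of the fibration in \ref{unit}. It is a pentagon if $d=1$. In all other
cases it is a tree.
\end{lem}

\begin{proof}
By Lemma \ref{poset} and Theorem \ref{conn} the graph is connected, and its
vertices have degree $\le2$. The case $d=0$ is clear from \ref{unit}.

If $d=1$ we may take $T_0$ as our chart and $(-1,0)$, $(0,-1)$ as centers. The
sequence given by $x_1=x$, $x_2=y$, $x_{j-1}x_{j+1}=1+x_j$ has period $5$. The
charts with coordinates $(x_j,x_{j+1})$ are the five distinct translates of
$T_0$ by the powers of $P$, and consecutive ones differ by an elementary
transformation. For $j=0,1,2$ they lie in $U$ by construction. The passage from
$(x_2,x_3)$ to $(x_3,x_4)$ extracts the point $x_3=-1$, $x_2=0$. As
$x_3=(1+y)/x$, this is the first of our two centers. Hence the chart with $j=3$
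lies in $U$, and by symmetry so does the one with $j=4$.

Suppose finally that $d\ge2$ and that $\cG(U)$ is a cycle. We can write its
vertices as $U\setminus(E_j\cup E_{j+1})$ with $j\in\Z/n$. On a sufficiently
high pair of $U$ the edge $U\setminus E_j$ defines a $\PP^1$-fibration. One of
its fibers is $E_{j-1}+E_{j+1}$, while another one contains $dE_j$ together with
a component of $D$. So the degrees $m_j$ of the $E_j$ with respect to an ample
class satisfy $m_{j-1}+m_{j+1}>2m_j$. Summing over $j$ gives a contradiction.
\end{proof}

\begin{defi}
Let $\cP$ be a directed set of models containing all submodels of its members.
We denote by $\cK(\cP)$ the graph of charts and edges in $\cP$, with a $2$-cell
attached for each square and each pentagon in $\cP$. If $\cP$ consists of all
models we simply write $\cK$.
\end{defi}

\begin{cor}\label{simply}
The complex $\cK(\cP)$ is connected and simply connected. It is contractible if
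$\cE(U)$ is contractible for all $U\in\cP$ of charge $\ge3$.
\end{cor}

\begin{proof}
Let $\cP_q$ be the set of members of charge $\le q$. By Lemma \ref{two},
$\cK(\cP)\simeq\cP_2$. By Lemma \ref{poset}, $\cP_q$ arises from $\cP_{q-1}$ by
attaching cones over subcomplexes homotopy equivalent to $\cE(U)$, where $U$ has
charge $q$. For $q\ge3$ these are simply connected. It remains to note that
$\cP$, being directed, is contractible.
\end{proof}

For $\lambda\in\C^*\setminus\{1\}$ let $U_\lambda$ be the square obtained from
$T_0$ by blowing up $(-1,0)$ and $(-\lambda,0)$. By \ref{unit} every square is a
translate of some $U_\lambda$ under $\Symp$, and $U_{1/\lambda}$ is a translate
of $U_\lambda$. The number $\lambda^{\pm1}$ is the ratio of the two points in
which the singular fibers meet either of the two boundary sections. The next
example realizes the associahedron of type $A_3$ in $\cK$.

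\begin{exa}\label{sphere}
Let $Y$ be the blowup of $\PP^2$ in the vertices of the coordinate triangle and
in the points
$$p_1=(0:1:-1),\qquad p_2=(-1:0:1),\qquad p_3=(1:-\lambda:0)$$
on its sides. For $\{i,j,k\}=\{1,2,3\}$ we let $E_i$ be the curve over $p_i$,
$L_i$ the line through $p_j$ and $p_k$, and $M_i$ the line through $p_i$ and the
opposite vertex. These nine curves are exceptional on $Y$, and the disjoint ones
are
$$(E_i,E_j),\quad(L_i,L_j),\quad(E_i,L_i),\quad(M_i,E_j),\quad(M_i,L_j)
\qquad(i\ne j)\,.$$
So they span a triangulated $2$-sphere in $\cE(Y)$, namely a prism with a
pyramid erected over each of its three lateral faces. The dual cell
decomposition is a $2$-sphere $S_\lambda\subseteq\cK$. It consists of six
pentagons $U\setminus E_i$, $U\setminus L_i$ and three squares $U\setminus M_i$.

The singular fibers of the square $U\setminus M_i$ are $E_j+L_k$ and $E_k+L_j$,
and the $j$th side of the triangle is a section. In homogeneous coordinates
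$(t_1:t_2:t_3)$ the lines $L_1,L_2,L_3$ are given by the forms
$$\lambda t_1+t_2+\lambda t_3,\qquad\lambda t_1+t_2+t_3,\qquad t_1+t_2+t_3\,.$$
On the $j$th side, the ratio of $p_j$ and of the point on $L_j$ is therefore
$\lambda^{\pm1}$. Hence {\em all three squares of $S_\lambda$ are translates of
$U_\lambda$.}
\end{exa}

\section{Homology of the symplectic Cremona group}

We can now turn to our main theorem.

\begin{thm}\label{main}
The group $\Symp$ is perfect, and
$$H_2(\Symp)\cong\Z\oplus\C^*\oplus\Sym^2(\C^*)\,.$$
Consequently the central extensions of $\Symp$ by an abelian group $A$ are
classified by $A\oplus\Hom(\C^*,A)\oplus\Hom(\Sym^2(\C^*),A)$.
\end{thm}

We find generators of the multiplier in Subsection 3.1, and we construct the
extensions that separate them in Subsection 3.2. The two are compared in
Subsection 3.3. The last subsection deals with the group $H$.

\subsection{Generators of the multiplier}

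\begin{sit}\label{stab}
We write $G=\Symp$ and consider the elements
$$s(x,y)=(x,(1+x)y),\qquad w(x,y)=(y,1/x),\qquad u(x,y)=(x,xy),$$
$$r_a(x,y)=(ax,y),\qquad t_b(x,y)=(x,by)\qquad(a,b\in\C^*)\,.$$
Letting $\tau=sw^2$ one checks that
\begin{equation}\label{rel}
P=sw=\tau w^{-1},\qquad \tau^2=u,\qquad\tau t_b\tau^{-1}=t_b^{-1}\,.
\end{equation}
The stabilizer of $T_0$ in $G$ is $M=(\C^*)^2\rtimes\SL_2(\Z)$. It acts
transitively on the edges and on the pentagons containing $T_0$. The subgroup of
$M$ fixing the edge $e=[T_0,sT_0]$ consists of the elements $t_bu^n$, and $\tau$
reverses $e$. So the stabilizer of $e$ in $G$ is
$G_e=\C^*\rtimes\langle\tau\rangle$, where $\langle\tau\rangle\cong\Z$.

The four charts of the square $U_\lambda$ have coordinates $(x,y/h)$, where $h$
is a monic divisor of $(x+1)(x+\lambda)$. The element
$$(x,y)\longmapsto\big(\lambda/x,\ (x+1)(x+\lambda)/y\big)$$
of $G$ fixes the two charts with $\deg h=1$ and exchanges the other two. Hence
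it reverses the orientation of this square.
\end{sit}

\begin{lem}\label{perfect}
The groups $G$ and $H$ are perfect.
\end{lem}

\begin{proof}
The abelianization of $\SL_2(\Z)$ is cyclic of order $12$. It is generated by
$u$, and the class of $w$ is a multiple of $3u$. By (\ref{rel}), $H_1(H)$ is
generated by $\tau$, with $24\tau=0$ and $w\in6H_1(H)$. The element $P$ of order
$5$ vanishes in this group, so that $\tau=w$. Thus $H_1(H)=6H_1(H)$, which means
$H_1(H)=0$. Since $\cK$ is connected, $G$ is generated by $H$ and $(\C^*)^2$.
The latter group consists of commutators with $w^2$.
\end{proof}

Two commuting elements $g,h\in G$ define a homomorphism $\Z^2\to G$ and thus a
class $g\wedge h\in H_2(G)$.

\begin{lem}\label{monomial}
The rule $a\cdot b\mapsto r_a\wedge t_b$ defines a surjection
$\Sym^2(\C^*)\to H_2(M)$.
\end{lem}

\begin{proof}
We have $H_2(\SL_2(\Z))=0$ and $H_0(\SL_2(\Z);\Z^2)=0$. The group
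$H_1(\SL_2(\Z);\Z^2)$ is killed by $2$, because a central element acts by $-1$.
Since $\C^*$ is divisible, the universal coefficient theorem gives
$H_1(\SL_2(\Z);\Z^2\otimes\C^*)=0$. By the Hochschild--Serre spectral sequence,
$H_2(M)$ is then a quotient of the coinvariants of $\Lambda^2((\C^*)^2)$.
Conjugation by $u$ sends $r_a\wedge t_b$ to $r_a\wedge t_b+t_a\wedge t_b$. So
$t_a\wedge t_b=0$ in the coinvariants. Conjugation by $w$ now gives
$r_a\wedge r_b=0$ and $r_a\wedge t_b=r_b\wedge t_a$.
\end{proof}

\begin{prop}\label{upper}
Let $F_0\subseteq H_2(G)$ be the image of $H_2(M)$, and let $F_1$ be generated
by $F_0$ and the classes $t_b\wedge s$, $b\in\C^*$. Then $H_2(G)/F_1$ is cyclic.
\end{prop}

\begin{proof}
For each $\lambda$ we attach to $\cK$ a free $G$-orbit of $3$-cells along the
translates of the sphere $S_\lambda$. By Corollary \ref{simply} the resulting
$G$-complex $\cK'$ is simply connected, so its equivariant homology
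$H_2^G(\cK')$ maps onto $H_2(G)$. We use the spectral sequence
\cite[VII.7]{Br}
\begin{equation}\label{ss}
E^1_{p,q}=\bigoplus_\sigma H_q(G_\sigma;\Z_\sigma)\ \Longrightarrow\
H^G_{p+q}(\cK')\,,
\end{equation}
where $\sigma$ runs through the orbits of $p$-cells and $\Z_\sigma$ is the
orientation module. The term $E^1_{0,2}=H_2(M)$ contributes $F_0$.

The element $\tau$ acts by $-1$ on $\Z_e$ and trivially on $\C^*\otimes\Z_e$.
Hence $H_1(\langle\tau\rangle;\Z_e)=0$, and the inclusion of $\C^*$ in $G_e$
induces an isomorphism
$$\C^*\cong H_1(G_e;\Z_e)=E^1_{1,1}\,.$$
Let $\Z^2$ act on the real line, the first generator trivially and the second by
the unit translation. The path with vertices $s^kT_0$, $k\in\Z$, is a map
$\R\to\cK'$ which is equivariant for the homomorphism $\Z^2\to G$ given by $t_b$
and $s$. By the naturality of (\ref{ss}), the fundamental class of $\Z^2$ goes
to a class of filtration $1$ represented by $b\in E^1_{1,1}$. Its image in
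$H_2(G)$ is $t_b\wedge s$. Thus the classes of filtration $\le1$ map onto $F_1$.

It remains to see that $E^\infty_{2,0}$ is cyclic. It is a subgroup of
$E^1_{2,0}/d^1E^1_{3,0}$, which is generated by the class $\Pi$ of a pentagon
and by the classes $[U_\lambda]$. By \ref{stab} we have $2[U_\lambda]=0$. By
Example \ref{sphere} an odd multiple of $[U_\lambda]$ is a multiple of $\Pi$. So
this group is generated by $\Pi$.
\end{proof}

\subsection{Three central extensions}
A central extension of $G$ by $A$ induces a homomorphism $H_2(G)\to A$, which
sends $g\wedge h$ to the commutator of lifts of $g$ and $h$. Below we put
$V=\C(x,y)^*\otimes\Q$ and $V_0=\C^*\otimes\Q$, and we write these vector spaces
additively.

\begin{lem}\label{alpha}
There is a homomorphism $\alpha:H_2(G)\to V_0\otimes V_0$ with
$$\alpha(r_a\wedge t_b)=a\otimes b+b\otimes a\,.$$
\end{lem}

\begin{proof}
The group $G$ acts on $V$ by $gf=f\circ g^{-1}$. Let $W\subseteq V\otimes V$ be
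the submodule spanned by the symmetric tensors and by the tensors
$f\otimes(1-f)$, and let $p:V\otimes V\to V\otimes(V/V_0)$ be the projection.

We claim that $W_0=W\cap\ker p$ lies in $V_0\otimes V_0$. For an irreducible
curve $C\subseteq\PP^2$ the tame symbol
$$V\otimes V\to\C(C)^*\otimes\Q,\qquad
f\otimes h\mapsto \big(h^{\ord_Cf}/f^{\ord_Ch}\big)\big|_C$$
vanishes on $W$. An element of $W_0$ has the form $\sum f_i\otimes a_i$ with
linearly independent $a_i\in V_0$, and its tame symbol is
$\sum\ord_C(f_i)\,a_i$. Hence $\ord_Cf_i=0$ for all $C$ and all $i$, proving
the claim. In particular $G$ acts trivially on $W_0$.

Put $\theta=y\otimes x$. As $g\mapsto g\theta-\theta$ is a cocycle, the set
$$\tilde G=\{(\zeta,g)\in W\rtimes G:\ p(\zeta)=p(g\theta-\theta)\}$$
is a subgroup. Its projection to $G$ has the central kernel $W_0$. Let us check
that it is onto. For $g\in\SL_2(\Z)$ the tensor $g\theta-\theta$ is symmetric,
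and $s\theta-\theta=-(1+x)\otimes(-x)\in W$. The elements $r_a$ and $t_b$ have
the lifts $(0,r_a)$ and $(\zeta_b,t_b)$, where
$\zeta_b=-b\otimes x-x\otimes b$. These elements generate $G$. Finally, the
commutator of the last two lifts is
$r_a\zeta_b-\zeta_b=b\otimes a+a\otimes b$.
\end{proof}

\begin{lem}\label{beta}
There is a homomorphism $\beta:H_2(G)\to\C^*$ which is trivial on $F_0$ and
satisfies $\beta(t_b\wedge s)=b^4$.
\end{lem}

\begin{proof}
To a pair $Y$ we attach the line
$$\delta(Y)=\big(\det R\Gamma(Y,K_Y^{-1})\big)^{\otimes2}\,,$$
see \cite{KM}; taking the square removes all questions of sign. If
$\sigma:Y'\to Y$ is the blowup of a point $q$, then
$R\sigma_*K_{Y'}^{-1}=\mathfrak m_qK_Y^{-1}$. This gives a natural isomorphism
\begin{equation}\label{det}
\delta(Y')\cong\delta(Y)\otimes K_q^{2}\,,\qquad K_q=K_Y|_q\,.
\end{equation}
For blowups of distinct points these isomorphisms commute.

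Given charts $T$ and $T'$, we choose a pair $Y$ adapted to both and put
$$\delta(T,T')=\Hom\big(\delta(Y_T),\delta(Y_{T'})\big)\,.$$
An interior blowup of $Y$ changes neither $Y_T$ nor $Y_{T'}$. Near a node $q$
the three surfaces are isomorphic, so the corner blowup at $q$ multiplies
$\delta(Y_T)$ and $\delta(Y_{T'})$ by the same line $K_q^2$. By Lemma
\ref{dom}(a) the line $\delta(T,T')$ is therefore canonically independent of
$Y$. These lines can be composed, and $G$ acts on them compatibly with
composition. Thus the elements $(g,\phi)$ with $0\ne\phi\in\delta(T_0,gT_0)$
form a central extension of $G$ by $\C^*$, with the product
$$(g,\phi)(g',\phi')=(gg',\,g(\phi')\circ\phi)\,.$$
Over $M$ it is split by $m\mapsto(m,\mathrm{id})$.

The commutator of $(t_b,\mathrm{id})$ and $(s,\phi)$ is the scalar by which
$t_b$ acts on $\delta(T_0,sT_0)$. To find it, let $Y$ be the blowup of
$\PP^1\times\PP^1$ at $q=(-1,0)$. It is also the blowup of $Y_{sT_0}$ at the
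point $q'$ given by $x=-1$, $y'=\infty$. By (\ref{det}) we have
$\delta(T_0,sT_0)\cong K_q^2\otimes K_{q'}^{-2}$, equivariantly for $t_b$. The
lines $K_q$ and $K_{q'}$ are spanned by $dx\wedge dy$ and $dx\wedge d(1/y')$, on
which $t_b$ acts by $b^{-1}$ and $b$. So the commutator is $b^{-4}$, and the
inverse of the induced homomorphism is the desired $\beta$.
\end{proof}

\begin{lem}\label{euler}
The Euler class of $\mathbf T$ induces a nonzero homomorphism
$\chi:H_2(G)\to\Z$.
\end{lem}

\begin{proof}
Through Usnich's homomorphism $G\to\mathbf T$ \cite{Us}, the group $G$ acts by
orientation preserving homeomorphisms on the circle of rays in $\R^2$, and
$\SL_2(\Z)$ acts linearly. The lifts to the universal cover of the circle form a
central extension of $G$ by $\Z$. It does not split, since all lifts of the
quarter turn $w$ have infinite order. By Lemma \ref{perfect},
$H^2(G;\Z)=\Hom(H_2(G),\Z)$.
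\end{proof}

\subsection{Proof of Theorem \ref{main}}
The group $G$ is perfect by Lemma \ref{perfect}. Since $\C^*$ is divisible,
$\C^*\otimes\C^*=V_0\otimes V_0$. So $\Sym^2(\C^*)$ is a $\Q$-vector space, and
symmetrization embeds it in $V_0\otimes V_0$. Lemmas \ref{monomial} and
\ref{alpha} now give $F_0\cong\Sym^2(\C^*)$.

The map $b\mapsto t_b\wedge s$ is a homomorphism from $\C^*$ onto $F_1/F_0$. By
Lemma \ref{beta} its kernel is finite, and so $F_1/F_0\cong\C^*$. In particular
$F_1$ is divisible, whence $\chi(F_1)=0$. By Proposition \ref{upper} and Lemma
\ref{euler}, $H_2(G)/F_1$ is infinite cyclic. The divisible subgroups $F_0$ and
$F_1$ are direct summands, and the formula for $H_2(G)$ follows. The last
assertion is the universal coefficient theorem. \qed

\begin{cor}
The image of $H_2(\Symp)\to H_2(\mathbf T)\cong\Z^2$ is infinite cyclic. On
$\Symp$ the discrete Godbillon--Vey class becomes a rational multiple of the
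Euler class.
\end{cor}

\begin{proof}
The divisible group $F_1$ maps to zero, and $\chi\ne0$.
\end{proof}

\subsection{The group of Usnich}

\begin{thm}\label{usnich}
The group $H$ acts on a contractible $2$-complex with one orbit of cells in each
dimension and with stabilizers $\SL_2(\Z)$, $\Z$ and $\Z/5$. Its homology is
$$H_n(H)\cong\begin{cases}\Z,& n=0,2,\\ \Z/60,& n\ge3\mbox{ odd},\\
0&\mbox{otherwise.}\end{cases}$$
\end{thm}

\begin{sit}\label{marked}
We use the system of surfaces considered by Keating and Ward \cite{KW}. On each
boundary divisor $D_v$ of $T_0$ we mark the point where the primitive monomials
orthogonal to $v$ take the value $-1$. Let $\cV$ consist of the prime divisors
of $T_0$ and of those created by iterated interior blowups over marked points.
We let $\cP_H$ be the set of models all of whose prime divisors belong to $\cV$.
It is directed and contains all submodels of its members.

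Clearly $\SL_2(\Z)$ preserves $\cV$. The marked points defined by $(x,y)$ and by
$(x,y/(1+x))$ agree, because on a boundary divisor with $\ord x\ne0$ one of the
functions $1+x$, $1+1/x$ restricts to $1$. Moreover the edge $e$ arises from
either of its charts by blowing up a marked point. Hence $s$ preserves $\cV$
too, and $H$ acts on $\cK_H=\cK(\cP_H)$.

The group $\SL_2(\Z)$ is transitive on the edges and on the pentagons of $\cK_H$
containing $T_0$, and no square of $\cK_H$ contains $T_0$. As $\cK_H$ is
connected, $H$ is transitive on the cells of each dimension, and there are no
squares. A translation of $T_0$ preserving $\cV$ is trivial. So the stabilizers
of $T_0$ and $e$ in $H$ are $\SL_2(\Z)$ and $\langle\tau\rangle$. The pentagon in
the proof of Lemma \ref{two} has the stabilizer $\langle P\rangle$, since no
nontrivial element of $\SL_2(\Z)$ permutes the vectors of a basis.
\end{sit}

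\begin{lem}\label{acyclic}
If $U\in\cP_H$ has charge $Q\ge3$, then $\cE(U)$ is contractible.
\end{lem}

\begin{proof}
We note first that two disjoint exceptional curves $E,E'$ cannot meet the same
boundary component. Indeed, after applying an element of $H$ we may assume that
$T_0\subseteq U\setminus(E\cup E')$, and then both curves would pass through the
marked point.

Suppose that we are in case (b) of Theorem \ref{conn}. A pair of charge $\ge3$
with $D$ big and without $(-2)$-curves in its model has an exceptional curve.
This follows from Lemma \ref{cover}, since $L\ne N$ and so
$X^\circ=\partial\Psi\setminus C_D\ne\emptyset$. Starting from our pair with
$r=3$ and $Q\ge6$, we can thus contract four exceptional curves in succession.
They are disjoint on the original pair, for otherwise one of them would be a
$(-2)$-curve in $U$. Two of them meet the same boundary component, a
contradiction.

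So $\cE(U)$ is $(Q-2)$-connected of dimension $\le Q-1$, and it is enough to
exclude a nonzero $(Q-1)$-cycle $z$. Passing to the link of a face with $Q-3$
vertices we may assume that $Q=3$. A triangle of $z$ determines a chart, from
which $U$ arises by blowups on divisors $D_{v_1},D_{v_2},D_{v_3}$. For each of
its vertices $E$ the graph $\cE(U\setminus E)$ contains a cycle. Since there are
no squares, Lemmas \ref{poset} and \ref{two} give
\begin{equation}\label{unimod}
\det(v_i,v_j)=\pm1\qquad(i\ne j)\,.
\end{equation}
Hence $\pm v_1\pm v_2\pm v_3=0$, and after renumbering $v_2+v_3=\pm v_1$. In
coordinates with $v_1=(0,1)$, the first entries of $v_2$ and $v_3$ are $1$ and
$-1$ in some order. By (\ref{mut}), the elementary transformation at the center
on $D_{v_1}$ changes the parity of $\det(v_2,v_3)$. But the new chart also
corresponds to a triangle of $z$, because every edge of $\cE(U)$ lies in at most
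two triangles. This contradicts (\ref{unimod}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{usnich}]
By Corollary \ref{simply} and Lemma \ref{acyclic} the complex $\cK_H$ is
contractible, so the first assertion follows from \ref{marked}. The analog of
(\ref{ss}) converges to $H_*(H)$. Its nonzero terms are
$$E^1_{0,0}=E^1_{2,0}=\Z,\qquad E^1_{1,0}=\Z/2,\qquad
E^1_{0,q}=\Z/12,\quad E^1_{2,q}=\Z/5\quad(q\mbox{ odd})\,.$$
Nonzero differentials can only start at the position $(2,0)$, and they have
finite targets. This gives $H_n(H)$ for $n\ge2$, while $H_1(H)=0$ by Lemma
\ref{perfect}.
\end{proof}

\section{Appendix}

\subsection{The Zariski decomposition}

\begin{sit}\label{zariski}
We keep the notation of \ref{setup} and recall the following facts, see
\cite[Ch.\ III, \S1]{Na}. Every $\xi\in\Psi$ has a unique decomposition
$\xi=\xi_++\sum a_C(\xi)C$, where the {\em positive part} $\xi_+$ is nef and the
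{\em negative part} $\sum a_C(\xi)C$ is an effective $\R$-divisor whose
components are orthogonal to $\xi_+$ and have a negative definite intersection
matrix. The class $\xi$ is big if and only if $\xi_+^2>0$. Every effective
$\R$-divisor in the class $\xi$ contains the negative part. The functions $a_C$
are lower semicontinuous on $\Psi$, and so
$$V_C=\{\xi\in\partial\Psi:\ a_C(\xi)>0\}$$
is open in $\partial\Psi$.

Let $f$ be the fiber class of a $\PP^1$-fibration. By the above and the Hodge
index theorem, the face $\Psi\cap f^\perp$ is generated by the components of the
fibers. It spans the hyperplane $f^\perp$ and has $f$ in its relative interior.
By Zariski's Lemma, a vertical divisor whose support contains no whole fiber is
negative definite. It follows that the relative interior of this face is
$$Z_f=\{\xi\in\Psi:\ \xi_+\in\R_{>0}f\}\,.$$
Since the face has codimension $1$, the set $Z_f$ is open in $\partial\Psi$.
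\end{sit}

\begin{lem}\label{isotropic}
If $\xi\in X$ and $\xi_+\ne0$, then $\xi\in Z_f$ for some fiber class $f$.
\end{lem}

\begin{proof}
Write $\xi=\eta-tD$ with $\eta$ big and $t>0$. From $\xi_+\cdot\xi=\xi_+^2=0$ and
$\xi_+\cdot\eta>0$ we get $K_Y\cdot\xi_+<0$. By the cone theorem there are an
extremal rational curve $C$ with $K_Y\cdot C<0$ and an $\varepsilon>0$ such that
$\xi_+-\varepsilon C\in\Psi$. Hence $\xi_+\cdot C=0$. If $C^2\ge0$, then by the
Hodge index theorem $C^2=0$ and $\xi_+$ is proportional to $C$, which is a
fiber. Otherwise $C$ is a $(-1)$-curve. Contracting it, we obtain a nef class of
square $0$ and of negative canonical degree on a surface of smaller Picard
number, and we repeat the argument.
\end{proof}

\subsection{Big chains in a cycle}
The next lemma concerns only the weighted dual graph of $D$. We use the
developing map and the monodromy of this graph as in \cite{GHK}.

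\begin{lem}\label{circular}
Let $U$ be a model whose boundary $D$ is big.
\begin{enumerate}[(a)]
\item If $Y$ is a pair of $U$ with $\Gamma(Y)\ne\emptyset$, then the same holds
for all iterated corner blowups $Y'$ of $Y$, and for one of them $\Gamma(Y')$ is
connected.
\item If $\Gamma(Y)=\emptyset$ for all pairs of $U$, then one of them has $r=3$,
and $Q\ge6$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Numbering the $D_i$ periodically, we define $u_i\in\Z^2$ by
$$u_0=(1,0),\qquad u_1=(0,1),\qquad u_{i-1}+u_{i+1}=-(D_i^2)\,u_i\,.$$
As $\det(u_i,u_{i+1})=1$, these vectors have arguments $\theta_i\in\R$ with
$0<\theta_{i+1}-\theta_i<\pi$. The matrix $\mu\in\SL_2(\Z)$ with
$\mu u_i=u_{i+r}$ lifts to an increasing homeomorphism $\tilde\mu$ of the line
of arguments, which sends $\theta_i$ to $\theta_{i+r}$ and commutes with the
translation by $\pi$. A corner blowup inserts the vector $u_i+u_{i+1}$ and its
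translates by $\tilde\mu$, without changing $\tilde\mu$. By iteration one can
insert any rational direction.

For $1<j-i\le r$, the usual recursion for discriminants (see e.g.\
\cite[\S4.1]{FKZ}) shows that $\det(u_i,u_j)$ is the determinant of the negative
of the intersection matrix of $D_{i+1}+\ldots+D_{j-1}$. Inspecting the leading
principal minors we see that this chain is negative semidefinite if and only if
$\theta_j-\theta_i\le\pi$. So it is big if and only if $\theta_j-\theta_i>\pi$.
Thus $D_i$ is a vertex of $\Gamma(Y)$ exactly when $\theta_i$ lies in
$$\Omega=\{\theta:\ \tilde\mu(\theta)>\theta+\pi\}\,,$$
and $[D_i,D_{i+1}]$ is an edge exactly when
$\tilde\mu(\theta_i)>\theta_{i+1}+\pi$. The first assertion follows.

Since some $\theta_i$ lies in $\Omega$, we have $\theta_j\to\pm\infty$ for
$j\to\pm\infty$, and the circle $\R/\tilde\mu$ can be identified with the dual
graph of $D$. We claim that $\Omega/\tilde\mu$ is this circle or an open
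interval. If $\Omega\ne\R$, choose $\theta$ with $\tilde\mu(\theta)=\theta+\pi$.
Then $[\theta,\theta+\pi]$ is a fundamental domain, and $\mu\ne-1$. The
solutions of this equation are eigendirections of $\mu$. So at most one of them
lies in the interior of the fundamental domain. If there is one, then $\mu$ is
hyperbolic and $\tilde\mu(\theta')-\theta'-\pi$ changes sign at it. This proves
the claim.

In the first case we subdivide the whole circle by corner blowups. In the second
one we subdivide only the smallest closed subinterval of $\Omega/\tilde\mu$
containing the vertices of $\Gamma(Y)$. By compactness, for a sufficiently fine
subdivision $\Gamma(Y')$ is this circle or this subinterval.

(b) Choose a pair with minimal $r$. If $D_i^2\ge0$ for some $i$, then the chain
$D_i+D_{i+1}$ is big and $\Gamma(Y)\ne\emptyset$. Hence all $D_i^2\le-1$. Since
$D$ is big, they cannot all be $\le-2$. If $r\ge4$ we could therefore contract a
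component of $D$. Thus $r=3$ and $Q=3-\sum D_i^2\ge6$.
\end{proof}

\end{document}
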